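\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

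\begin{document}

\title[Carleman estimate in viscoelasticity]{A sharp boundary condition for the Carleman estimate in linear viscoelasticity and an inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Carleman estimate for the viscoelastic Lam\'e system with the Dirichlet boundary condition, in every dimension $n\ge2$ and for $C^1$ coefficients. Its right-hand side contains only weighted $L^2$ norms of the force and of the Neumann data on a subboundary. On the unobserved boundary we impose an explicit pointwise condition on the weight, and we prove that this condition is necessary. It reflects the total conversion of pressure waves into shear waves. The condition in arXiv:1711.09276 turns out to be neither necessary nor sufficient. As an application we obtain two-sided Lipschitz stability in $L^2$ for an inverse source problem.
\end{abstract}

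\maketitle

\section{Introduction and main results}

Throughout, $T>0$, $n\ge2$, and $\Omega\subset\R^n$ is a bounded domain with $C^\infty$ boundary and outward unit normal $\nu$. We write $x=(x_0,x')$, where $x_0$ is the time, and $D_j=-i\p_j$, $\nabla'=(\p_1,\dots,\p_n)$, $\nabla=(\p_0,\nabla')$. The dot product of complex vectors is bilinear. With $Q=(-T,T)\times\Omega$ and $\Sigma=(-T,T)\times\p\Omega$, we study
\begin{gather}
\cP u\equiv\rho\,\p_0^2u-L_{\lambda,\mu}u+\int_0^{x_0}L_{\tilde\lambda,\tilde\mu}(x,\tilde x_0,D')u(\tilde x_0,x')\,d\tilde x_0=F\quad\text{in }Q,\label{1.1}\\
u|_\Sigma=0,\qquad u(\pm T,\cdot)=\p_0u(\pm T,\cdot)=0,\label{1.2}
\end{gather}
where $L_{\lambda,\mu}u=\nabla'(\lambda\dv u)+\dv\big(\mu(\nabla'u+(\nabla'u)^T)\big)$ and
\begin{equation}\label{1.3}
\rho,\lambda,\mu\in C^1(\overline Q),\qquad \rho,\ \mu,\ \lambda+\mu>0\ \text{ on }\overline Q,\qquad \tilde\lambda,\tilde\mu\in C^1(\overline Q\times[-T,T]).
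\end{equation}
The system describes a clamped isotropic body whose stress depends on its past strain. The boundary is split into a relatively open unobserved part $\Sigma_0\subset\Sigma$, not necessarily a cylinder, and $\widetilde\Sigma=\Sigma\setminus\Sigma_0$. We have three aims:
\begin{enumerate}
\item a Carleman estimate with $F$ and $\p_\nu u|_{\widetilde\Sigma}$ measured in $L^2$;
\item the exact condition that the weight has to satisfy on $\Sigma_0$;
\item two-sided stability for the spatial factor of the force.
\end{enumerate}

The usual approach to such systems rests on the wave equations for the divergence and the rotation of $u$ \cite{EINT,IIY,IK,BY}; see \cite{dBO} for the case with memory. It gives estimates when $u$ has compact support or the whole boundary is observed. On $\Sigma_0$ the two wave equations are coupled through their Cauchy data, and this is the main difficulty. Without memory and for $n=2,3$, Imanuvilov and Yamamoto \cite{IY1,IY2} gave estimates up to a Dirichlet boundary, including estimates with $F\in L^2$. The recent paper \cite{Se} works on manifolds with observation near the whole boundary, and lists as open the extension of \cite{IY1,IY2} to variable coefficients in higher dimensions.

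The closest work is Imanuvilov and Yamamoto \cite{IY}. We always refer to its arXiv version of November 2017, which we have not compared with the journal version. Put
\[
k_S=\frac\rho\mu,\quad k_P=\frac{\rho}{\lambda+2\mu},\quad \gamma=\frac{k_S}{k_P}>1,\qquad q_\beta(x,\xi)=\xi'\cdot\xi'-k_\beta(x)\xi_0^2,\quad\beta\in\{P,S\}.
\]
Theorem 1.1 of \cite{IY} concerns $C^2$ coefficients and a pseudoconvex function $\psi$ with
\begin{equation}\label{1.4}
q_S(x,\nabla\psi)>0\quad\text{and}\quad\p_\nu\psi<0\qquad\text{on }\overline{\Sigma_0}.
\end{equation}
It asserts a weighted bound for two derivatives of $u$ in terms of $F$, its divergence, its rotation, its trace on $\Sigma$, and $\p_\nu u,\nabla\p_\nu u$ on $\widetilde\Sigma$.

We now state our hypotheses. Let $\psi\in C^2(\overline Q)$ satisfy, for some $c_0>0$,
\begin{equation}\label{1.5}
\psi>0,\qquad\nabla'\psi\ne0,\qquad x_0\,\p_0\psi\le-c_0x_0^2\qquad\text{on }\overline Q .
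\end{equation}
In the interior we require H\"ormander's pseudoconvexity \cite{H}, where $\{\cdot,\cdot\}$ is the Poisson bracket.

\begin{condition}\label{C1}
For $\beta\in\{P,S\}$, $x\in\overline Q$ and $\xi\in\R^{n+1}\setminus\{0\}$, the equalities $q_\beta=\{q_\beta,\psi\}=0$ imply $\{q_\beta,\{q_\beta,\psi\}\}>0$.
\end{condition}

\begin{definition}
A point of $\overline\Sigma$ is \emph{admissible} if one of the following holds there:
\begin{itemize}
\item[(a)] $q_P(x,\nabla\psi)<0$;
\item[(b)] $\p_\nu\psi<0$, and no unit vector $e$ tangent to $\p\Omega$ satisfies
\begin{equation}\label{1.6}
\gamma^{-1/2}\p_e\psi+|\p_\nu\psi|\ \le\ \sqrt{k_S+k_P}\,|\p_0\psi|\ \le\ \gamma^{1/2}\p_e\psi-|\p_\nu\psi| .
\end{equation}
\end{itemize}
\end{definition}

At one particular angle of incidence, a rigid wall converts a pressure wave entirely into a shear wave, and conversely (see \cite{A,BL} on mode conversion). The inequalities \eqref{1.6} say that along such a broken ray $\psi$ is, to first order, nondecreasing before the reflection and nonincreasing after it.

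We set
\[
\vp=e^{\tau\psi},\qquad\sigma=s\tau\vp,\qquad \|v\|_\vp=\|ve^{s\vp}\|_{L^2(Q)},\qquad |v|_{\vp,\Sigma'}=\|ve^{s\vp}\|_{L^2(\Sigma')}.
\]
The rotation of $u$ is the matrix $\omega_{ij}=\p_iu_j-\p_ju_i$, $1\le i,j\le n$. Finally,
\begin{align*}
\cN(u)={}&\int_Q\Big(\sigma|\dv u|^2+\sigma|\omega|^2+\sigma^{1/2}|\p_0u|^2+\tau|\nabla'u|^2+\tau\sigma^2|u|^2\Big)e^{2s\vp}dx\\
&+|\sigma^{1/2}\p_\nu u|^2_{\vp,\Sigma}+\int_\Omega\big(\sigma^{-1/4}|\p_0u|^2e^{2s\vp}\big)(0,x')\,dx' .
\end{align*}

\begin{theorem}\label{T1}
Assume \eqref{1.3}, \eqref{1.5} and Condition \ref{C1}, and let every point of $\overline{\Sigma_0}$ be admissible. There are $\tau_0$ and $C$ such that
\begin{equation}\label{1.7}
\cN(u)\le C\|F\|_\vp^2+C|\sigma^{1/2}\p_\nu u|^2_{\vp,\widetilde\Sigma}
\end{equation}
for all $\tau\ge\tau_0$, $s\ge1$ and all $u\in H^2(Q)$ satisfying \eqref{1.1}, \eqref{1.2}.
\end{theorem}

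Admissibility cannot be dropped at any point of $\Sigma_0$.

\begin{theorem}\label{T2}
Assume \eqref{1.3} and \eqref{1.5}, fix $\tau\ge1$, and suppose that $x^*\in\Sigma_0$ is not admissible. Then for no constant $C$ and no neighborhood of $x^*$ does
\begin{equation}\label{1.8}
|\sigma^{1/2}\p_\nu u|^2_{\vp,\Sigma}\le C\|\cP u\|^2_\vp
\end{equation}
hold for all large $s$ and all smooth $u$ with $u|_\Sigma=0$ supported in that neighborhood. In particular \eqref{1.7} fails. If moreover $\p_\nu\psi(x^*)<0$ and the coefficients are $C^2$, the same is true of
\begin{equation}\label{1.9}
|\sigma^{1/2}\p_0\p_\nu u|^2_{\vp,\Sigma}\le C\big(\|\nabla'\cP u\|^2_\vp+\|\cP u\|^2_\vp+|\sigma^{1/2}\cP u|^2_{\vp,\Sigma}\big).
\end{equation}
\end{theorem}

\begin{example}
Let $\rho=\mu=1$, $\lambda=2$, $T=7/4$ and $\psi=1+\frac12|x'|^2-\frac14x_0^2$. Let $\Omega$ be the ball of radius $1/2$ centered at $e_1+\frac35e_n$, and put $a=e_1+\frac1{10}e_n\in\p\Omega$. For every complex zero $\zeta\neq0$ of $q_\beta$ we have $|\zeta'|^2-\frac12k_\beta^2|\zeta_0|^2>0$. Thus $\psi$ is pseudoconvex, also in the sense of \cite{IY}. Since $|\p_0\psi|\le7/8$ and $\p_\nu\psi(x_0,a)=-1/10$, all hypotheses of \cite[Theorem 1.1]{IY} hold for $\Sigma_0=(-T,T)\times\Gamma_0$, where $\Gamma_0$ is a small neighborhood of $a$. At $x^*=(3/2,a)$ with $e=e_1$, however, \eqref{1.6} reads $0.6\le3\sqrt5/8\le1.9$, which is true. The estimate asserted in that theorem implies \eqref{1.9}, so it is false in this example.
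\end{example}

Thus \eqref{1.4} is not sufficient. It is not necessary either: (b) allows arbitrary $\p_0\psi$ when the tangential gradient of $\psi$ is shorter than $2|\p_\nu\psi|/(\gamma^{1/2}-\gamma^{-1/2})$, and (a) allows either sign of $\p_\nu\psi$.

There are two further differences from \cite[Theorem 1.1]{IY}. Estimate \eqref{1.7} is one derivative lower on both sides, and we do not prove an estimate for second derivatives. Also, \eqref{1.5} makes the maximum of $\psi$ at $x_0=0$ nondegenerate, which \cite{IY} uses only for the inverse problem.

We turn to that problem. Let $\rho,\lambda,\mu$ be independent of $x_0$, let $\tilde\lambda,\tilde\mu$ be of class $C^2$, and consider
\begin{equation}\label{1.10}
\cP\mathbf y=R(x)f(x')\ \text{ in }(0,T)\times\Omega,\qquad \mathbf y(0,\cdot)=\p_0\mathbf y(0,\cdot)=0,\qquad \mathbf y|_{(0,T)\times\p\Omega}=0 .
\end{equation}

\noindent\textbf{Inverse source problem.} \emph{Given the matrix $R$ and a closed set $\Gamma\subset\p\Omega$, recover $f$ from $\p_\nu\mathbf y$ on $(0,T)\times\Gamma$.}

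\begin{theorem}\label{T3}
In this setting, let the hypotheses of Theorem \ref{T1} hold with $\widetilde\Sigma=(-T,T)\times\Gamma$, and let
\begin{equation}\label{1.11}
\min_{\overline\Omega}\psi(0,\cdot)>\max_{\overline\Omega}\psi(\pm T,\cdot).
\end{equation}
Suppose $R\in W^{1,\infty}(0,T;L^\infty(\Omega))$ and $|\det R(0,\cdot)|\ge\delta_0>0$. Then for all $f\in L^2(\Omega)$
\[
C^{-1}\|f\|_{L^2(\Omega)}\le\|\p_0\p_\nu\mathbf y\|_{L^2((0,T)\times\Gamma)}\le C\|f\|_{L^2(\Omega)} .
\]
\end{theorem}

Theorem 1.2 of \cite{IY} states a one-sided estimate in $H^1$. It assumes $f\in H^1_0(\Omega)$, $\p_0R(0,\cdot)=0$ and extra regularity of $\mathbf y$, and it uses third derivatives of $\mathbf y$ as data.

\begin{example}
Take constant $\rho,\lambda,\mu$, the shell $r_0<|x'|<r_1$ with $\Gamma$ the outer sphere, and $\psi=C+|x'|^2-\alpha x_0^2$ with $0<\alpha<1/k_S$. The inner sphere is admissible at all times. So Theorem \ref{T3} applies for every $T>\sqrt{k_S(r_1^2-r_0^2)}$, the time in which a shear ray tangent to the inner sphere reaches $\Gamma$. For these weights, \eqref{1.4} and \eqref{1.11} would force $T>\sqrt{k_S}\,(r_1^2-r_0^2)/r_0$.
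\end{example}

For inverse problems for scalar equations with memory see \cite{CLY,LSY,DD}; a two-sided estimate in the scalar case is proved in \cite{LSY}. Methods based on controllability appear in \cite{Pa,GL}.

Several tools below are borrowed. We use MacCamy's resolvent trick \cite{M}, the passage to negative norms as in \cite{IIY}, and the second large parameter as in \cite{IK}. The splitting of boundary frequencies follows \cite{Kr,T,IY1,IY}, and the conversion covectors already occur in \cite[Section 5]{IY}. The necessity proof is a quasimode argument in the spirit of \cite{H,LL}, and Theorem \ref{T3} follows the scheme of \cite{BK}.

Theorem \ref{T1} is proved in Sections \ref{S2}--\ref{S5}, Theorem \ref{T2} in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}. Three auxiliary lemmas are in Section \ref{S8}.

\section{Proof of Theorem \ref{T1}}\label{S2}

Constants $C,c>0$ are independent of $s,\tau,u$. The letter $K$ denotes any bound of the form $C\tau^M$ with fixed $M$, and $o(1)$ tends to zero as $\tau\to\infty$, uniformly in $s\ge1$. Since $\psi>0$, we have $K\sigma^{-a}=o(1)$ for each $a>0$. We write $O(g)$ for a function bounded by $Cg$, and $\cE$ for any expression $C\|F\|_\vp^2+o(1)\cN(u)$. We may assume that $u$ is real. Put
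\[
Jv(x)=\Big|\int_0^{x_0}|v(\tilde x_0,x')|\,d\tilde x_0\Big|,\qquad(\Dv\omega)_j=\sum_i\p_i\omega_{ij},
\]
so that $\Delta u=\nabla'\dv u+\Dv\omega$. We first replace the memory by an almost harmonic pressure $G$.

\begin{proposition}\label{P1}
There are a function $G\in H^1(Q)$ vanishing near $x_0=\pm T$, and a function $\cR\ge|\nabla u|+|u|+|G|$ with $\|\cR\|_\vp^2\le\cE$, such that for $p=\gamma\dv u+G$ we have in $Q$
\begin{gather}
\p_0(k_S\p_0u)=\nabla'p+\Dv\omega+O(\cR),\label{2.1}\\
|G|\le CJ(\dv u),\qquad\p_0G=O(\cR),\qquad\Delta G=\dv O(\cR).\label{2.2}
\end{gather}
The first inequality in \eqref{2.2} also holds on $\Sigma$.
\end{proposition}

\begin{proof}
By $H,H_j$ we denote operators $v\mapsto\int_0^{x_0}k(x,\tilde x_0)v(\tilde x_0,x')d\tilde x_0$ whose kernels are $C^1$ on each of the two sets $0\le\pm\tilde x_0\le\pm x_0\le T$, $x'\in\overline\Omega$. This class is stable under composition and under multiplication by $C^1$ functions. By the Neumann series it contains $(I+H)^{-1}-I$. We have
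\begin{equation}\label{2.3}
[\nabla',H]v=O(Jv),\quad\p_0Hv=O(|v|+Jv),\quad H\p_0v=O(|v|+Jv+|v(0,\cdot)|).
\end{equation}
Let $\cR_0=|F|+|\nabla u|+|u|+|\p_0u(0,\cdot)|$ and $\cR_1=\cR_0+J\cR_0$. Then $J\cR_1=O(\cR_1)$, and $\|\cR_1\|^2_\vp\le\cE$ by Lemma \ref{A1}. Dividing \eqref{1.1} by $\mu$ gives
\[
\p_0(k_S\p_0u)=(I+H_1)\Delta u+(\gamma-1+H_2)\nabla'\dv u+O(\cR_1).
\]
We apply $(I+H_1)^{-1}$ and use \eqref{2.3}. With $G_0=H_3\dv u$ for a suitable $H_3$, and $p_0=\gamma\dv u+G_0$, we obtain
\begin{equation}\label{2.4}
\p_0(k_S\p_0u)=\nabla'p_0+\Dv\omega+O(\cR_1).
\end{equation}
Next, $G_0=H_4p_0$ with $H_4=H_3(\gamma+H_3)^{-1}$. Applying $H_4$ to \eqref{2.4} gives $\nabla'G_0=-\Dv(H_4\omega)+O(\cR_1)$. As $H_4\omega$ is antisymmetric, $\Delta G_0=\dv O(\cR_1)$.

It remains to cut off $G_0$ in time. Let $z=\int_0^{x_0}u\,d\tilde x_0$ and $Z=|\nabla'\nabla'z|$. By \eqref{2.3}, $\nabla'G_0=O(\cR_1+Z+JZ)$. Integration of \eqref{2.4} in time then yields $\Delta z+(\gamma-1)\nabla'\dv z=O(\cR_1+JZ)$. Apply the $H^2$ estimate for this strongly elliptic Dirichlet problem to $ae^{s\vp}z$, where $a=\sigma^{-1}$ or $a=|x_0|$. Since $\sigma$ decreases as $|x_0|$ grows, Lemma \ref{A1} gives
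\[
\|aZ\|_\vp^2\le C\big\|a\big(\cR_1+JZ+\sigma J(|\nabla'u|+\sigma|u|)\big)\big\|^2_\vp\le C\|aJZ\|_\vp^2+\cE .
\]
For $a=\sigma^{-1}$ the same lemma lets us absorb the term with $JZ$. For $a=|x_0|$ it bounds that term by $C\|\sigma^{-1}Z\|_\vp^2\le\cE$. Hence $\|x_0\nabla'G_0\|_\vp^2\le\cE$. We take $G=\chi_0(x_0)G_0$, with $\chi_0\in C_0^\infty(-T,T)$ equal to $1$ near $0$, and $\cR=C\cR_1+|x_0\nabla'G_0|$.
\end{proof}

This is the only place where the kernels enter. Consequently Theorem \ref{T1} also holds if they are only $C^1$ on each of the two sets above, and if the first-order terms under the integral are omitted.

Extend $\rho,\lambda,\mu,\psi$ to a neighborhood of $\overline Q$ with the same regularity, and extend $u,\omega,p,G,\cR$ by zero. Let $N=-\nu$ and define $h_j=pN_j+\sum_iN_i\omega_{ij}$ on $\Sigma$. By the Dirichlet condition,
\begin{equation}\label{2.5}
h=\p_Nu+(\gamma-1)(N\cdot\p_Nu)N+GN .
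\end{equation}
If $\delta_\Sigma$ is the surface measure of $\R\times\p\Omega$, then \eqref{2.1} becomes
\begin{equation}\label{2.6}
\p_0(k_S\p_0u)-\nabla'p-\Dv\omega=O(\cR)-h\,\delta_\Sigma\quad\text{in }\R^{n+1}.
\end{equation}
We take the divergence and the rotation, noting that $\dv(k_S\p_0u)=k_P\p_0p+O(\cR)$. This gives
\begin{equation}\label{2.7}
\p_0(k_\beta\p_0V)-\Delta V=\sum_{l=0}^n\p_lO(\cR)-\dv(b\,\delta_\Sigma)\quad\text{in }\R^{n+1}
\end{equation}
for $(V,\beta,b)=(p,P,h)$ and for $(V,\beta,b)=(\omega_{ij},S,h_je_i-h_ie_j)$.

We now localize. Fix $x^*\in\overline Q$ and put $\theta^*=\nabla\psi(x^*)$. If $x^*\in\overline\Sigma$, rotate the axes so that $N(x^*)=e_n$ and introduce coordinates $y=(\tilde y,y_n)$, $\tilde y=(y_0,y'')$. Here $y_0=x_0$, $y_n$ is the signed distance to $\p\Omega$ (positive inside), $y''$ is constant along the normals, and $dy=dx$ at $x^*$. Covectors are split in the same way, and $u,h,\omega$ keep their Cartesian components. If $x^*\notin\overline\Sigma$, we just translate $x^*$ into $\{y_n>0\}$, and all boundary terms below are zero. In both cases
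\[
q_\beta=\sum g^{jk}(y)\xi_j\xi_k=\xi_n^2-r_\beta(y,\tilde\xi).
\]

Let $B$ be a ball of radius $\tau^{-3}$ and center $y^c$ such that $3B$ lies within a small fixed distance $\delta$ of $x^*$. Let $\eta\in C_0^\infty(B)$ satisfy $0\le\eta\le1$ and $\|\eta\|_{C^2}\le K$, so that $|\nabla\eta|^2\le K\eta$. Let $\eta_j\in C_0^\infty((j+1)B)$, $j=1,2$, be cutoffs of the same kind equal to $1$ on $jB$. Put $\vs=\sigma(y^c)$ and, on $3B$,
\[
\theta=\vs^{-1}\nabla(s\vp)=e^{\tau(\psi-\psi(y^c))}\nabla\psi=(1+O(\tau^{-2}))\nabla\psi .
\]
Extend $\theta$ and all coefficients from $3B$ to $\R^{n+1}$ by radial retraction. They are bounded, have Lipschitz constants at most $K$, and for large $\tau$ differ from their values at $x^*$ by $O(\delta)$. Define
\[
\cD_j=D_j+i\vs\theta_j,\qquad\square_\beta=\sum\cD_jg^{jk}\cD_k,\qquad\La=(\vs^2+D_0^2+\dots+D_{n-1}^2)^{1/2}.
\]
On $3B$ we have $\cD_j=e^{s\vp}D_je^{-s\vp}$. We denote by $\|\cdot\|$ and $|\cdot|_0$ the $L^2$ norms on $\{y_n>0\}$ and $\{y_n=0\}$, and we set
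\[
\|w\|_1^2=\|\La w\|^2+\|D_nw\|^2,\qquad\|f\|_{-1}=\|(\La^2+D_n^2)^{-1/2}f\|_{L^2(\R^{n+1})}.
\]
Note that $\|a\,\delta_\Sigma\|_{-1}^2=\frac12|\La^{-1/2}a|_0^2$. The letter $E$ denotes any expression of the form
\begin{equation}\label{2.8}
\begin{split}
E={}&\int_{3B}\Big(C\cR^2+C\sigma^2|u|^2+K\big(|\p_0u|^2+|\dv u|^2+|\omega|^2+|G|^2\big)\Big)e^{2s\vp}dy\\
&+\int_{3B\cap\Sigma}\big(C\sigma|G|^2+K|h|^2\big)e^{2s\vp}d\tilde y .
\end{split}
\end{equation}
By \eqref{2.2}, \eqref{2.5} and Lemma \ref{A1}, a sum of such expressions, with common constants, over balls $3B$ of bounded overlap is at most $\cE$.

The next statement is the classical scalar computation with its boundary term retained. We omit $\beta$, write $q(\nabla W)=\sum g^{jk}\p_jW\p_k\overline W$, identify vector fields with derivations, and put $Y^j=\sum_kg^{jk}\theta_k$. For a real vector field $X$ let
\[
\cB_X(W)=\int_{y_n=0}\Big(2\re(\p_nW\,X\overline W)-X^nq(\nabla W)+\vs^2X^nq(\theta)|W|^2\Big)d\tilde y .
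\]

\begin{proposition}\label{P2}
For small $\delta$, large $\tau$ and $W\in H^2(\{y_n>0\})$ supported in $3B$,
\[
c\vs\|W\|_1^2+\vs\,\cB_Y(W)\le C\|\square W\|^2+o(1)\,\vs\big(|\La W|_0^2+|D_nW|_0^2\big).
\]
\end{proposition}

\begin{proof}
We have $\square=L+2\vs Y+\vs\dv Y$, where $L=-\sum\p_jg^{jk}\p_k-\vs^2q(\theta)$ and $\dv Y=\sum_{j=0}^n\p_jY^j$. For a real Lipschitz field $X$ and a real constant $\ell$, integration by parts gives
\begin{equation}\label{2.9}
\re(LW,2XW+\ell W)=\cB_X(W)+\ell\re\int_{y_n=0}\p_nW\,\overline W\,d\tilde y+\int_{y_n>0}\mathcal Q\,dy,
\end{equation}
where, with summation over repeated indices,
\begin{align*}
\mathcal Q={}&2\re\big(g^{jk}\p_jX^l\,\p_kW\p_l\overline W\big)-(Xg^{jk})\p_jW\p_k\overline W+\vs^2X(q(\theta))|W|^2\\
&+(\ell-\dv X)\big(q(\nabla W)-\vs^2q(\theta)|W|^2\big).
\end{align*}
Take $X=Y$ and $\ell=\dv Y(y^c)+\ell_0$ with $\ell_0=O(\tau)$. Put $Y_\psi^j=g^{jk}\p_k\psi$ and $\Pi(\xi)=\frac12\{q,\{q,\psi\}\}(\xi)$. The oscillation of $\dv Y$ on $3B$ is $o(1)$. So, up to $o(1)(|\nabla W|^2+\vs^2|W|^2)$,
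\begin{equation}\label{2.10}
\mathcal Q=\Pi(\nabla W)+2\tau|Y_\psi W|^2+\ell_0q(\nabla W)+\vs^2\big(\Pi(\nabla\psi)+2\tau q(\nabla\psi)^2-\ell_0q(\nabla\psi)\big)|W|^2 .
\end{equation}
Here we used the identity $Y_\psi(q(\nabla\psi))=\Pi(\nabla\psi)$.

Finsler's lemma \cite{Fi} states that if a real quadratic form $\Pi$ is positive at all nontrivial zeros of another one, $q$, then $\Pi+\ell_0q$ is positive definite for some real $\ell_0$. By Condition \ref{C1} it applies at $x^*$ on the hyperplane $Y_\psi\cdot\xi=0$. With this $\ell_0$, the gradient part of \eqref{2.10} is positive definite at $x^*$ for large $\tau$. The last bracket is also positive there for large $\tau$: if $q(\nabla\psi)=0$, then Condition \ref{C1} applies to $\xi=\nabla\psi$. By continuity and monotonicity in $\tau$, we get $\mathcal Q\ge c(|\nabla W|^2+\vs^2|W|^2)$ on $3B$.

Finally, the left side of \eqref{2.9} is at most
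\[
(4\vs)^{-1}\|LW+\vs(2YW+\ell W)\|^2\le\vs^{-1}\|\square W\|^2+K\vs\|W\|^2 .
\]
Since $|\ell|\le K$ and $K/\vs=o(1)$, the claim follows.
\end{proof}

The right side of \eqref{2.7} is not in $L^2$, so we lower the order before applying Proposition \ref{P2}.

\begin{proposition}\label{P3}
Let $(V,\beta,b)$ be as in \eqref{2.7}. Let $v=\eta e^{s\vp}V$, and let $b^1,\dots,b^n$ be the components of $\eta e^{s\vp}b$ in the coordinates $y$. There is $W\in H^2(\{y_n>0\})$, supported in $2B$, such that for any given $K$
\begin{equation}\label{2.11}
\|\square_\beta W\|^2+K\|W\|_1^2\le E,\qquad\vs\|v\|^2\le C\vs\|W\|_1^2+E .
\end{equation}
On $\{y_n=0\}$, with remainders satisfying $\vs|R_j|_0^2\le E$,
\begin{equation}\label{2.12}
\La W=b^n+R_0,\qquad D_nW=\La^{-1}\Big(\sum_{j=1}^{n-1}\cD_jb^j-i\vs\theta_nb^n\Big)+R_1 .
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{2.7} by $\eta e^{s\vp}$. The terms created by the cutoff and by the change of coordinates have the forms $\cD_jO(K|V|e^{s\vp})$, $O(K\cR e^{s\vp})$ and $O(K|b|e^{s\vp})\delta_\Sigma$. Their squared $\|\cdot\|_{-1}$ norms are at most $E$. Now apply $\La^{-1}$ and Lemma \ref{A2}(c):
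\[
\square\La^{-1}v=\La^{-1}f-i\La^{-1}\sum_{j=1}^n\cD_j(b^j\delta_\Sigma),\qquad\|f\|_{-1}^2\le E,
\]
where $f$ is supported in $\{y_n\ge0\}$. The function $z=-(\p_n+\La)^{-2}\La^{-1}f$ is also supported there, $\La z\in H^1(\R^{n+1})$, and $\|\La z\|_1=\|f\|_{-1}$. From $D_n^2z=\La^{-1}f+2\La\p_nz+\La^2z$ we see that $W'=\La^{-1}v-z$ satisfies
\begin{equation}\label{2.13}
\square W'=f'-i\La^{-1}\sum_{j=1}^n\cD_j(b^j\delta_\Sigma),\qquad f'\in L^2(\R^{n+1}),\quad\|f'\|^2\le E .
\end{equation}
As $\La W'\in H^1(\{y_n>0\})$, this equation gives $W'\in H^2(\{y_n>0\})$. The singular part of $\square W'$ is $-i(\cD_nW')\delta_\Sigma-i\cD_n(W'\delta_\Sigma)$. Comparing it with \eqref{2.13}, we find on the boundary
\[
W'=\La^{-1}b^n,\qquad D_nW'+2i\vs\theta_nW'=\La^{-1}\Big(\sum_{j=1}^{n-1}\cD_jb^j+i\vs\theta_nb^n\Big).
\]
Pairing $\square W'=f'$ with $W'$ in the half-space gives
\[
\|W'\|_1^2\le C\big(\|\La W'\|^2+\vs^{-2}\|f'\|^2+|D_nW'|_0|W'|_0\big)\le C\|v\|^2+\vs^{-1}E .
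\]
Hence $K\|W'\|_1^2\le E$. We take $W=\eta_1W'$. Since $\eta_1=1$ on the supports of $v$ and $b^j$, Lemma \ref{A2}(a) yields \eqref{2.11} and \eqref{2.12}.
\end{proof}

The main step is the following bound for $h_\eta=\eta e^{s\vp}h$.

\begin{proposition}\label{P4}
If $x^*\in\overline\Sigma$ is admissible, then $\vs|h_\eta|_0^2\le E$ for small $\delta$ and large $\tau$.
\end{proposition}

To prove it, fix a unit vector $(\tilde\xi^*,\vs^*)$ with $\vs^*\ge0$. Let $\chi(\tilde\xi,\vs)\in[0,1]$ be smooth, homogeneous of degree zero, and supported where $|(\tilde\xi,\vs)/\La-(\tilde\xi^*,\vs^*)|\le\delta$. We regard $\chi$ as a Fourier multiplier in $\tilde y$. The constants in $K$ and $E$ may depend on $\chi$, but the constants multiplying $\delta$ do not. We put $w=\eta e^{s\vp}u$. In the next two sections the symbols $q_\beta,r_\beta$ are evaluated at $x^*$ in all algebraic statements.

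\section{Case $\vs^*=0$ and $\xi_0^*\ne0$}\label{S3}

Write $\tilde\xi^*=(\xi_0,\xi'')$ and
\begin{equation}\label{3.1}
r_\beta=k_\beta\xi_0^2-|\xi''|^2,\qquad r'_\beta=k_\beta\theta^*_0\xi_0-(\theta^*)''\cdot\xi'',\qquad\Theta_\beta(z)=\theta_n^*-r'_\beta/z .
\end{equation}
For a real root $z\ne0$ of $z^2=r_\beta$, the number $\Theta_\beta(z)$ is $d\psi/dy_n$ along the ray with covector $(\tilde\xi^*,z)$. We call a root $z$ \emph{good} if $\im z<0$, or $z=0$, or $z$ is real and $\Theta_\beta(z)>0$.

\begin{proposition}\label{P5}
For each $\beta$ there is a good root. Let $z$ be any good root, let $W$ be given by Proposition \ref{P3}, and put $W_0=\La\chi W$, $W_1=D_n\chi W$, $\mathcal T=|W_0|_0^2+|W_1|_0^2$. Given $\ep>0$, we have for small $\delta$ and large $\tau$
\begin{equation}\label{3.2}
\vs|W_1+zW_0|_0^2\le\ep\vs\mathcal T+E .
\end{equation}
\end{proposition}

\begin{proof}
We omit $\beta$. By \eqref{2.11} and Lemma \ref{A2}(c), $\|\square\chi W\|^2+K\|\chi W\|_1^2\le E$. On each hyperplane $y_n=\mathrm{const}$, the $L^2$ norms of $\vs\chi W$ and of $D_j\chi W-\xi_jW_0$, $j<n$, are at most $\delta$ times that of $W_0$. So if $X$ is within $O(\delta)$ of a constant vector $(\tilde X_*,X_*^n)$, then
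\begin{equation}\label{3.3}
\cB_X(\chi W)=X_*^n\big(|W_1|_0^2+r|W_0|_0^2\big)+2(\tilde X_*\cdot\tilde\xi^*)\re\int_{y_n=0}W_1\overline{W_0}\,d\tilde y+O(\delta)\mathcal T .
\end{equation}
For $X=Y$ we have $Y_*^n=\theta_n^*$ and $\tilde Y_*\cdot\tilde\xi^*=-r'$.

If $\theta_n^*>0$, the three cases below are exhaustive. If alternative (a) of admissibility holds, then $q_\beta(\theta^*)<0$ for both $\beta$. For $r\ge0$ the Cauchy--Schwarz inequality then gives $|(\theta^*)''\cdot\xi''|+|\theta_n^*|\sqrt r<k|\theta_0^*\xi_0|$. So Case B occurs, and
\begin{equation}\label{3.4}
\sgn r'=\sgn(\theta_0^*\xi_0).
\end{equation}

\textbf{Case A:} $\theta_n^*>0$, $r\ge0$ and $|r'|\le\theta_n^*\sqrt r$. We apply Proposition \ref{P2} to $\eta_2\chi W$. By Lemma \ref{A2}(a), its Cauchy data differ from $W_0,W_1$ by at most $K\vs^{-1}|h_\eta|_0+(E/\vs)^{1/2}$ in norm. Hence $\vs\cB_Y(\chi W)\le C\delta\vs\mathcal T+E$. The main part of \eqref{3.3} equals
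\[
\frac12\sum_{z=\pm\sqrt r}\Theta(z)|W_1+zW_0|_0^2\quad\text{if }r>0,\qquad\theta_n^*|W_1|_0^2\quad\text{if }r=0 .
\]
The two numbers $\Theta(\pm\sqrt r)$ are nonnegative and have positive sum. The assertions follow.

\textbf{Case B:} $r\ge0$ and $|r'|>|\theta_n^*|\sqrt r$. The only good root is $z=-\sqrt r\,\sgn r'$. Take a small $\ep'>0$, and put $z'=z-\ep'\sgn r'$ and $X=(z'\tilde\xi^*,1)$. At $\xi=(\tilde\xi^*,\pm\sqrt r)$ both $X\cdot\xi$ and $Y_*\cdot\xi$ have the sign of $-r'$. By Finsler's lemma, for some $\ell_0$ the form $4(X\cdot\xi)(Y_*\cdot\xi)+\ell_0q(\xi)$ is positive definite on the plane spanned by $(\tilde\xi^*,0)$ and $e_n$. For $U=\chi W$, formula \eqref{2.9} with $\ell=\ell_0\vs$ gives
\begin{align*}
\re(\square U,2XU+\ell_0\vs U)={}&\cB_X(U)+\vs\int\big(4\re(YU\,X\overline U)+\ell_0q(\nabla U)\big)dy\\
&+O(\delta)\mathcal T+O(\delta\vs+K)\|U\|_1^2 .
\end{align*}
Choose $\delta$ small after $\ep'$. The right side is then at least $\cB_X(U)-C\delta\mathcal T+c\vs\|U\|_1^2$, and the left side is at most $C\|\square U\|\|U\|_1$. Thus $\vs\cB_X(U)\le C\delta\vs\mathcal T+E$. By \eqref{3.3}, $\cB_X(U)=|W_1+zW_0|_0^2+O(\ep'+\delta)\mathcal T$, and \eqref{3.2} follows.

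\textbf{Case C:} $r=-a^2$ with $a>0$. The good root is $z=-ia$. Put
\[
U=\vs^{1/2}\La^{-1/2}\chi W,\qquad U'=(\p_n+a\La)U,\qquad f=(-\p_n+a\La)U' .
\]
Comparing $D_n^2+a^2\La^2$ with $\square$ and using Lemma \ref{A2}(c), we get $\|f\|^2\le C\delta^2\|\La U\|_1^2+E$. Integration by parts gives
\[
\|f\|^2\ge a^2\|\La U'\|^2+a\vs|W_1+zW_0|_0^2,\qquad\|\La U'\|^2=\|\La\p_nU\|^2+a^2\|\La^2U\|^2-a\vs|W_0|_0^2 .
\]
So $\|\La U\|_1^2\le C\|f\|^2+C\vs\mathcal T$. For small $\delta$ this implies $\|f\|^2\le C\delta^2\vs\mathcal T+E$, and \eqref{3.2} follows.
\end{proof}

For roots $z_P,z_S$ put $\zeta_\beta=(\xi'',z_\beta)\in\mathbb C^n$. Suppose that $\zeta_P\cdot\zeta_S=|\xi''|^2+z_Pz_S=0$. Then $z_S(z_S-z_P)=k_S\xi_0^2$ and $z_P(z_P-z_S)=k_P\xi_0^2$, whence $(z_S-z_P)^2=(k_S+k_P)\xi_0^2$. Therefore, up to a common nonzero real factor,
\begin{equation}\label{3.5}
\xi_0=\pm\sqrt{k_S+k_P},\qquad\xi''=\sqrt{k_Sk_P}\;e,\qquad z_S=k_S,\qquad z_P=-k_P,
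\end{equation}
where $|e|=1$. The factor does not affect $\Theta_\beta$, and
\begin{equation}\label{3.6}
\Theta_S(z_S)=\theta_n^*-\theta_0^*\xi_0+\gamma^{-1/2}\p_e\psi,\qquad\Theta_P(z_P)=\theta_n^*+\theta_0^*\xi_0-\gamma^{1/2}\p_e\psi .
\end{equation}
Let $\theta_n^*=-\p_\nu\psi>0$. If both numbers in \eqref{3.6} are nonpositive, then $\p_e\psi>0$ and $\theta_0^*\xi_0>0$. Hence they are both nonpositive for one of the two signs of $\xi_0$ exactly when \eqref{1.6} holds.

We claim that at an admissible point there are good roots with $\zeta_P\cdot\zeta_S\ne0$. Under (a), real nonzero good roots have the same sign by \eqref{3.4}, which excludes \eqref{3.5}. Under (b), suppose that a good pair has $\zeta_P\cdot\zeta_S=0$. The pair $(-z_P,-z_S)$ satisfies the same equation. Since \eqref{1.6} fails for every $e$, one of its members is good. Substituting that member for the original root, we get a good pair with $\zeta_P\cdot\zeta_S=2|\xi''|^2\ne0$.

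Fix such a pair and put $t=\chi h_\eta$. By \eqref{2.12} and Lemma \ref{A2}(a), $\mathcal T\le C|t|_0^2+E/\vs$. Moreover, up to an error of norm at most $C\delta|t|_0+(E/\vs)^{1/2}$, the trace of $W_1+z_\beta W_0$ equals $\zeta_P\cdot t$ for $V=p$, and $\zeta_{S,i}t_j-\zeta_{S,j}t_i$ for $V=\omega_{ij}$. The identity
\[
(\zeta_P\cdot\zeta_S)\,t_j=\zeta_{S,j}(\zeta_P\cdot t)+\sum_i\zeta_{P,i}(\zeta_{S,i}t_j-\zeta_{S,j}t_i)
\]
and \eqref{3.2} now give $\vs|t|_0^2\le C(\ep+\delta^2)\vs|t|_0^2+E$, and we absorb the first term. Also, since $\xi_0^*\ne0$ and $\vs^*=0$,
\[
\|\La\chi w\|\le C\|\cD_0\chi w\|\le C\|\cD_0w\|+K\|w\| .
\]
Here $\cD_0w=e^{s\vp}D_0(\eta u)$. So in this case, for any given $K$,
\begin{equation}\label{3.7}
\vs|\chi h_\eta|_0^2+K\|\La\chi w\|^2\le E .
\end{equation}

\section{Case $\vs^*>0$ or $\xi_0^*=0$}\label{S4}

Here we work with the Lam\'e system itself, and make it elliptic by a small change of the normal slope of the weight. Its symbol at $x^*$ is
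\begin{equation}\label{4.1}
A(\zeta)=q_S(\zeta)I+(\gamma-1)\zeta'\otimes\zeta',\qquad\det A=\gamma\,q_S^{n-1}q_P .
\end{equation}

\begin{proposition}\label{P6}
Let $\tilde\zeta\in\mathbb C^n$. If $v(y_n)$ solves $A(\tilde\zeta,D_n)v=0$, decays exponentially as $y_n\to+\infty$, and $v(0)=0$, then $v=0$.
\end{proposition}

\begin{proof}
Choose $z_\beta$ with $z_\beta^2=r_\beta(\tilde\zeta)$ and $\im z_\beta\ge0$. The function $d=\zeta''\cdot v''+D_nv_n$ satisfies $(D_n^2-z_P^2)d=0$. If $d\ne0$, then $\im z_P>0$ and $d=d(0)e^{iz_Py_n}$, where $d(0)=D_nv_n(0)$. Multiply the last equation of the system, $(D_n^2-z_S^2)v_n+(\gamma-1)D_nd=0$, by $e^{iz_Sy_n}$ and integrate over $(0,\infty)$. The result is
\[
d(0)\Big(1+\frac{(\gamma-1)z_P}{z_P+z_S}\Big)=0 .
\]
Thus $z_S+\gamma z_P=0$, which contradicts $\im z_P>0$. So $d=0$ and $(D_n^2-z_S^2)v=0$. The decay and $v(0)=0$ give $v=0$.
\end{proof}

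Let $\tilde\zeta=\tilde\xi^*+i\vs^*\tilde\theta^*$. We choose $\kappa>0$ so that every root of $z^2=r_\beta(\tilde\zeta)$, $\beta\in\{P,S\}$, satisfies
\begin{equation}\label{4.2}
\im z<\vs^*(\theta_n^*-\kappa)\qquad\text{or}\qquad\im z>\max\{0,\vs^*(\theta_n^*-\kappa)\}.
\end{equation}
If $\vs^*=\xi_0^*=0$, then $z=\pm i$ and any $\kappa$ will do. If $\vs^*>0$ and $\theta_n^*>0$, all but finitely many $\kappa\in(0,\theta_n^*)$ will do. If $\vs^*>0$ and (a) holds, take $\kappa$ so small that $q_\beta(\vartheta)<0$ for all $\vartheta=(\tilde\theta^*,t)$ with $|t|\le|\theta_n^*-\kappa|$. For such $\vartheta$, hyperbolicity gives $q_\beta(\xi+i\vs^*\vartheta)\ne0$ for all real $\xi$. So $|\im z|>\vs^*|\theta_n^*-\kappa|$, which implies \eqref{4.2}.

Write the principal part of $\p_0k_S\p_0-\Delta-\nabla'(\gamma-1)\dv$ in the coordinates $y$ as $\sum D_jC^{jk}D_k$, and put $\cA=\sum\cD_jC^{jk}\cD_k$. A superscript $\kappa$ means that $\theta$ is replaced by $\theta-\kappa e_n$. By \eqref{4.2} and Proposition \ref{P6}, Lemma \ref{A3} applies to $A(\tilde\zeta,D_n+i\vs^*(\theta_n^*-\kappa))$. It also applies with $q_S$ in place of $A$, since at most one root of $q_S$ has positive imaginary part. We rescale $y_n$ by $\La$ and use Plancherel's theorem. For $v\in H^1(\{y_n>0\})$ with tangential spectrum in the support of $\chi$, this gives
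\begin{equation}\label{4.3}
\|v\|_1\le C\big(\|f\|_{-1}+|\La^{1/2}v|_0\big)\quad\text{if }\cA^\kappa v=f\text{ or }\square_S^\kappa v=f\text{ in }\{y_n>0\}.
\end{equation}
Indeed, the operators are in divergence form, so freezing the coefficients and the direction of $(\tilde\xi,\vs)$ changes $f$ by a term of norm at most $C\delta\|v\|_1$, which is absorbed.

Set $w_\kappa=e^{-\kappa\vs y_n}w$, $g_\kappa=e^{-\kappa\vs y_n}\eta e^{s\vp}G$ and
\[
I_\kappa=\int\eta\,e^{-2\kappa\vs y_n}\big(|\nabla u|^2+\sigma^2|u|^2\big)e^{2s\vp}dy .
\]
From \eqref{2.2}, \eqref{2.6} and $|\nabla\eta|^2\le K\eta$ we obtain, with Lipschitz vectors $c_j$,
\begin{align*}
\square_S^\kappa g_\kappa&=f_0\quad\text{in }\{y_n>0\},&\|f_0\|_{-1}^2&\le E,\\
\cA^\kappa w_\kappa&=\sum_j\cD_j^\kappa(c_jg_\kappa)+f_1-h_\eta\delta_\Sigma\quad\text{in }\R^{n+1},&\|f_1\|^2&\le E+KI_\kappa .
\end{align*}
The multiplier $m=\vs^{1/2}\La^{-1/2}\chi$ has order zero. By \eqref{4.3} and Lemma \ref{A2}(c),
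\[
\|mg_\kappa\|_1^2\le E+K\|g_\kappa\|^2+C\vs|g_\kappa|_0^2\le E .
\]
By Lemma \ref{A2}(a),(b), the function $v=\La mw_\kappa$ then satisfies $\cA^\kappa v=f_2-(\La mh_\eta)\delta_\Sigma$, where
\[
\|f_2\|_{-1}^2\le K\|w_\kappa\|_1^2+C\|\La mg_\kappa\|^2+K\|g_\kappa\|^2+C\|f_1\|^2\le E+KI_\kappa .
\]
Since $v$ has zero trace, \eqref{4.3} gives $\|v\|_1\le C\|f_2\|_{-1}$. The equation in $\R^{n+1}$ now gives $\|(\La mh_\eta)\delta_\Sigma\|_{-1}\le C\|f_2\|_{-1}$. The square of the left side is $\frac12\vs|\chi h_\eta|_0^2$, and $\|v\|_1\ge\vs\|\La\chi w_\kappa\|$. Therefore
\begin{equation}\label{4.4}
\vs|\chi h_\eta|_0^2+\vs^2\|\La\chi w_\kappa\|^2\le E+KI_\kappa .
\end{equation}

\section{End of the proof}\label{S5}

\begin{proof}[Proof of Proposition \ref{P4}]
By compactness of the half-sphere, $1$ is a finite sum of multipliers $\chi$, each satisfying \eqref{3.7} or \eqref{4.4}. Let $\kappa_1$ and $\kappa_2$ be the smallest and the largest of the numbers $\kappa$ that occur. Then $\vs|h_\eta|_0^2\le E+KI_{\kappa_1}$, and it remains to prove $KI_{\kappa_1}\le E$.

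Let $K'$ be any fixed power of $\tau$. Since $I_\kappa\le E$ and $KK'\vs^{-2}=o(1)$, the estimates \eqref{3.7} and \eqref{4.4} give $K'\|\La w_{\kappa_2}\|^2\le E$. Pointwise, $|\p_nu|\le C(|\dv u|+|\omega|+\sum_{j<n}|\p_ju|)$. It follows that
\[
K'\int a\,\big(|\nabla u|^2+\sigma^2|u|^2\big)e^{2s\vp}dy\le E,\qquad a=\eta^2e^{-2\kappa_2\vs y_n}.
\]
With $\ep_0=\min\{1/2,\kappa_1/\kappa_2\}$ we have, for $y_n\ge0$,
\[
K\eta\,e^{-2\kappa_1\vs y_n}\le Ka^{\ep_0}\le1+K^{1/\ep_0}a .
\]
Hence $KI_{\kappa_1}\le E$.
\end{proof}

Choose cutoffs $\eta_l\ge0$ with $\sum\eta_l^2=1$ on $\overline Q$, subordinate to a grid of mesh $c\tau^{-3}$. For large $\tau$, each $\eta_l$ can serve as $\eta$ for a point $x^*$ in a fixed finite set. If its support meets $\Sigma_0$, we can take $x^*\in\overline{\Sigma_0}$ and apply Proposition \ref{P4}. For the other $l$ we use \eqref{2.5}. Summation gives
\begin{equation}\label{5.1}
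|\sigma^{1/2}h|^2_{\vp,\Sigma}\le C|\sigma^{1/2}\p_\nu u|^2_{\vp,\widetilde\Sigma}+\cE .
\end{equation}
For every $l$, Propositions \ref{P2} and \ref{P3} give $\vs\|\eta_le^{s\vp}V\|^2\le C\vs|h_{\eta_l}|_0^2+E$. Thus $\mathcal S=|p|+|\omega|$ satisfies
\begin{equation}\label{5.2}
\|\sigma^{1/2}\mathcal S\|_\vp^2\le C|\sigma^{1/2}h|^2_{\vp,\Sigma}+\cE .
\end{equation}

\begin{proposition}\label{P7}
We have $\cN(u)\le C\|\sigma^{1/2}\mathcal S\|_\vp^2+C|\sigma^{1/2}h|^2_{\vp,\Sigma}+\cE$.
\end{proposition}

\begin{proof}
The terms with $\dv u$, $\omega$ and $\p_\nu u$ are estimated by \eqref{2.2}, \eqref{2.5} and Lemma \ref{A1}.

For $u$ and $\nabla'u$, fix $x_0$ and repeat the proof of Proposition \ref{P2} for the Laplacian in $\R^n$, with $\ell_0=\tau|\nabla'\psi(y^c)|^2$. Since $\nabla'\psi\ne0$, the form \eqref{2.10} is at least $c\tau(|\nabla'W|^2+\vs^2|W|^2)$. Hence, with norms in $L^2(\R^n)$ and $\La'=(\vs^2-\Delta)^{1/2}$,
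\[
\tau\vs\|\La'W\|^2\le C\|e^{s\vp}\Delta(e^{-s\vp}W)\|^2\qquad\text{for $W$ supported in }3B .
\]
We insert $W=\eta_1(\La')^{-1}(\eta e^{s\vp}u)$. The identity $\Delta u=\nabla'\dv u+\Dv\omega$ holds in all of $\R^n$, so Lemma \ref{A2}(a) gives
\[
\tau\vs\|\eta e^{s\vp}u\|^2\le\int_B\big(C|\dv u|^2+C|\omega|^2+K|u|^2\big)e^{2s\vp}dx' .
\]
Multiply by $\vs$, sum over a partition of unity, and absorb the last term. This bounds $\tau\|\sigma u\|_\vp^2$ as required. For a field in $H^1_0(\Omega)$ the gradient is bounded in $L^2$ by the divergence and the rotation. Applied to $e^{s\vp}u$, this bounds $\tau\|\nabla'u\|_\vp^2$.

For $\p_0u$, put $\mathfrak e=k_S|\p_0u|^2+\gamma^{-1}p^2+\frac12\sum\omega_{ij}^2$. By \eqref{2.1} and \eqref{2.2},
\begin{equation}\label{5.3}
\p_0\mathfrak e=2\dv(p\,\p_0u+\omega\,\p_0u)+O(\cR^2),
\end{equation}
and the flux vanishes on $\Sigma$. Multiplying \eqref{5.3} by $\p_0\psi\,e^{2s\vp}$, integrating, and using the Cauchy--Schwarz inequality, we obtain
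\begin{equation}\label{5.4}
\|\sigma^{1/2}\p_0\psi\,\p_0u\|_\vp^2\le C\|\sigma^{1/2}\mathcal S\|_\vp^2+\cE .
\end{equation}
Next we multiply \eqref{2.1} by $\sigma^{1/2}e^{2s\vp}u$ and use \eqref{5.4}:
\[
\|\sigma^{1/4}\p_0u\|_\vp^2\le C\int_Q\Big(\sigma^{3/2}|u|\big(|\p_0\psi\,\p_0u|+\mathcal S\big)+\sigma^{1/2}\cR(\mathcal S+|u|)\Big)e^{2s\vp}dx\le C\|\sigma^{1/2}\mathcal S\|_\vp^2+\cE .
\]
Finally we multiply \eqref{5.3} by $\sigma^{-1/4}e^{2s\vp}$ and integrate over $x_0>0$. The last term of $\cN(u)$ is then at most
\[
C\int_Q\Big(\sigma^{1/4}|\p_0u|\cdot\sigma^{1/2}\big(|\p_0\psi\,\p_0u|+\mathcal S\big)+\sigma\mathcal S^2+\cR^2\Big)e^{2s\vp}dx\le C\|\sigma^{1/2}\mathcal S\|_\vp^2+\cE .\qedhere
\]
\end{proof}

We combine Proposition \ref{P7} with \eqref{5.1} and \eqref{5.2}, and absorb $o(1)\cN(u)$ for large $\tau$. This proves Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

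Use the coordinates $y$ of Section \ref{S2}, centered at $x^*$. In this section $\theta=\nabla\psi(x^*)$ and $\vs=\sigma(x^*)$. Suppose that \eqref{1.8} holds; it then holds for complex $u$ as well. Insert $u=v(\vs y)$, where $v$ is smooth, has compact support and vanishes for $y_n=0$, and let $s\to\infty$. The memory is negligible by Lemma \ref{A1}, and so are the lower-order terms. In the limit,
\[
\int_{y_n=0}|\p_nv|^2e^{2\theta\cdot y}d\tilde y\le C\int_{y_n>0}|A(D)v|^2e^{2\theta\cdot y}dy .
\]
For real $\tilde\xi$ and $0<\ep\le1$, take $v=\phi(\tilde y/M)\,e^{(i\tilde\xi/\ep-\tilde\theta)\cdot\tilde y}\,w(y_n/\ep)$ with $\phi\in C_0^\infty$, and let $M\to\infty$. With $A_\ep=A(\tilde\xi+i\ep\tilde\theta,D_t)$ we obtain
\begin{equation}\label{6.1}
\ep|w'(0)|^2\le C\int_0^\infty|A_\ep w|^2e^{2\ep\theta_nt}dt\qquad\text{for }w\in C_0^\infty([0,\infty)),\ w(0)=0 .
\end{equation}
For fixed $\tilde\xi$ with $\xi_0\ne0$, the same two limits turn \eqref{1.9} into the weaker inequality
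\begin{equation}\label{6.2}
\ep|w'(0)|^2\le C\int_0^\infty\big(|A_\ep w|^2+|(A_\ep w)'|^2\big)e^{2\ep\theta_nt}dt+C\ep|A_\ep w(0)|^2 .
\end{equation}
Both extend to functions $w$ for which $e^{\ep\theta_nt}w$ and its derivatives decay exponentially. Fix $\phi_0\in C_0^\infty([0,\infty))$ equal to $1$ near $0$.

\textbf{Case A:} $\theta_n>0$. Then \eqref{1.6} holds for some $e$. By \eqref{3.6} we can choose $\tilde\xi,z_P,z_S$ as in \eqref{3.5} with $\Theta_\beta(z_\beta)\le0$ for both $\beta$. These roots continue to roots
\[
z_\beta(\ep)=z_\beta+i\ep\big(\theta_n-\Theta_\beta(z_\beta)\big)+O(\ep^2)
\]
of $z^2=r_\beta(\tilde\xi+i\ep\tilde\theta)$. Put
\[
\zeta_\beta=(\xi''+i\ep\theta'',z_\beta(\ep)),\qquad a_P=\zeta_P,\qquad a_S=\zeta_P-\frac{\zeta_P\cdot\zeta_S}{\zeta_S\cdot\zeta_S}\,\zeta_S .
\]
By \eqref{4.1}, $A_\ep(a_\beta e^{iz_\beta(\ep)t})=0$. Since $\zeta_P\cdot\zeta_S=0$ at $\ep=0$, we have $a_P-a_S=O(\ep)$. For $0<\kappa<1$ let
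\[
w=e^{-\kappa\ep t}\big(a_Pe^{iz_P(\ep)t}-a_Se^{iz_S(\ep)t}\big)-(a_P-a_S)\phi_0 .
\]
Then $w(0)=0$, and $w'(0)\to i(z_P-z_S)(\xi'',z_P)\ne0$ as $\ep\to0$. If $\ep$ is small in terms of $\kappa$, then
\[
\big(|A_\ep w|+|(A_\ep w)'|\big)e^{\ep\theta_nt}\le C\kappa\ep\,e^{-\kappa\ep t/2}+C\ep\,\mathbf 1_{\operatorname{supp}\phi_0},
\]
with $C$ independent of $\kappa$. So \eqref{6.2} gives $1\le C(\kappa+\ep)$, which is false for small $\kappa$ and $\ep$. Thus both \eqref{1.8} and \eqref{1.9} fail.

\textbf{Case B:} $\theta_n\le0$. Since (a) fails, $q_P(\theta)\ge0$. Take $\tilde\xi=0$ and $\ep=1$. Then $r_P(i\tilde\theta)=|\theta''|^2-k_P\theta_0^2\ge-\theta_n^2$, so both roots of $z^2=r_P(i\tilde\theta)$ satisfy $\im z\ge\theta_n$. At least one root of $z^2=r_S(i\tilde\theta)$ does too. By \eqref{4.1}, $\det A(i\tilde\theta,z)$ has at least $n+1$ such zeros, counted with multiplicity.

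Let $\mathsf A=e^{\theta_nt}A_1e^{-\theta_nt}$. The polynomially bounded solutions of $\mathsf Av=0$ form a space of dimension at least $n+1$. It contains a nonzero $v$ with $v(0)=0$, and then $v'(0)\ne0$. Every $L^2(0,\infty)$ solution of the adjoint equation decays exponentially. Integration by parts shows that it is orthogonal to $\mathsf A(\phi_0v)=-\mathsf A((1-\phi_0)v)$. Hence there are $v_j\in C_0^\infty(0,\infty)$ with $\mathsf A(\phi_0v-v_j)\to0$ in $L^2$. The functions $w=e^{-\theta_nt}(\phi_0v-v_j)$ contradict \eqref{6.1}.\qed

\section{Proof of Theorem \ref{T3}}\label{S7}

Let $Q_+=(0,T)\times\Omega$, and let $\mathcal X$ consist of the functions in $\bigcap_{j=0}^2C^j([0,T];H^{2-j}(\Omega))$ that vanish on $\p\Omega$. For $F\in H^1(0,T;L^2(\Omega))$, zero initial displacement and initial velocity $u_1\in H_0^1(\Omega)$, equation \eqref{1.1} has a unique solution in $\mathcal X$, and
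\begin{equation}\label{7.1}
\|u\|_{\mathcal X}\le C\big(\|u_1\|_{H^1(\Omega)}+\|F\|_{H^1(0,T;L^2(\Omega))}\big).
\end{equation}
Without memory this is classical, even with $W^{1,1}$ in place of $H^1$ in time. The $W^{1,1}(0,t;L^2)$ norm of the memory term is at most $C\int_0^t\|u\|_{H^2(\Omega)}dx_0$, so Picard iteration gives the general case. If the first-order terms under the integral are omitted, $C^1$ kernels suffice for this argument.

In particular $\|\mathbf y\|_{\mathcal X}\le C\|f\|_{L^2(\Omega)}$. Let $\cP_0$ be $\cP$ without the first-order terms under the integral, and put $F=\cP_0\mathbf y$ and $u=\p_0\mathbf y$. Then $F\in H^1(0,T;L^2(\Omega))$ and
\begin{equation}\label{7.2}
\widehat\cP_0u=\p_0F=O(|f|+J\nabla'u),\qquad u(0,\cdot)=0,\qquad\rho\,\p_0u(0,\cdot)=F(0,\cdot)=R(0,\cdot)f .
\end{equation}
Here $\widehat\cP_0$ is obtained from $\cP_0$ by replacing each kernel $k\in\{\tilde\lambda,\tilde\mu\}$ with the $C^1$ kernel
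\[
\hat k(x,\tilde x_0)=k(x,x_0)+\int_{\tilde x_0}^{x_0}(\p_0k)(x,t)\,dt .
\]

Approximate $F$ in $H^1(0,T;L^2(\Omega))$ by smooth $F_j$ with compact support in $x'$. Let $\mathbf y_j$ solve $\cP_0\mathbf y_j=F_j$ with zero initial data, so that $\mathbf y_j\to\mathbf y$ in $\mathcal X$. By \eqref{7.1} for $\widehat\cP_0$ and by uniqueness, $u_j=\p_0\mathbf y_j$ belongs to $\mathcal X$. The multiplier $(N\cdot\nabla')u_j$, with $N$ extended smoothly, gives the classical bound \cite{Li}
\[
\|\p_\nu u_j\|_{L^2((0,T)\times\p\Omega)}\le C\big(\|\rho\p_0^2u_j-L_{\lambda,\mu}u_j\|_{L^2(Q_+)}+\|\mathbf y_j\|_{\mathcal X}\big)\le C\|F_j\|_{H^1(0,T;L^2(\Omega))}.
\]
It also holds for differences. Thus $\p_\nu u_j\to\p_0\p_\nu\mathbf y$ in $L^2$, and the upper estimate of the theorem follows.

For the lower estimate, extend $u_j$ and $u$ as odd functions of $x_0$, and set $\hat k(-x_0,x',-\tilde x_0)=-\hat k(x_0,x',\tilde x_0)$. Then $u_j\in H^2(Q)$ and $\widehat\cP_0u_j$ is odd. By the remark after Proposition \ref{P1}, Theorem \ref{T1} holds for $\widehat\cP_0$. Fix a large $\tau$. By \eqref{1.11} there is $T_1<T$ such that
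\[
\vp_1:=\max_{T_1\le|x_0|\le T}\vp<\vp_0:=\min_{\overline\Omega}\vp(0,\cdot).
\]
Let $\chi_0\in C_0^\infty(-T,T)$ equal $1$ on $[-T_1,T_1]$. The function $[\widehat\cP_0,\chi_0]u_j$ vanishes for $|x_0|\le T_1$. Its $L^2(Q)$ norm is at most $C\|\mathbf y_j\|_{\mathcal X}$, as one sees by writing $u_j=\p_0\mathbf y_j$ in the memory term and integrating by parts in $\tilde x_0$.

We apply \eqref{1.7} to $\chi_0u_j$ and let $j\to\infty$. On $|x_0|\le T_1$ the term $J\nabla'u$ from \eqref{7.2} is absorbed by Lemma \ref{A1}. On $|x_0|\ge T_1$ it is treated like the commutator. We arrive at
\[
\int_\Omega\big(\sigma^{-1/4}e^{2s\vp}\big)(0,x')|f|^2dx'\le C\|f\|_\vp^2+Ce^{2s\vp_1}\|f\|_{L^2(\Omega)}^2+C_s\|\p_0\p_\nu\mathbf y\|^2_{L^2((0,T)\times\Gamma)} .
\]
By Lemma \ref{A1}, the first term on the right is at most $Cs^{-1/4}$ times the left side. The left side is at least $cs^{-1/4}e^{2s\vp_0}\|f\|^2_{L^2(\Omega)}$, so the second term is also absorbed for large $s$. Fixing such an $s$ completes the proof.\qed

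\section{Appendix}\label{S8}

The first lemma is a quantitative form of the Volterra inequality used in the method of \cite{BK}. We write $\sigma_{\min}=\min_{\overline Q}\sigma$.

\begin{lemma}\label{A1}
Assume \eqref{1.5}, $\tau\ge1$, $s\vp\ge2$ and $|j|\le1$. For each $x'\in\overline\Omega$,
\begin{gather*}
\big\|(\sigma_{\min}^{1/2}+|x_0|\sigma)\,\sigma^je^{s\vp}Jv\big\|_{L^2(-T,T)}\le C\|\sigma^je^{s\vp}v\|_{L^2(-T,T)},\\
\int_{-T}^Te^{2s\vp}dx_0\le C(s\vp(0,x'))^{-1/2}e^{2s\vp(0,x')}.
\end{gather*}
\end{lemma}

\begin{proof}
It suffices to consider $x_0>0$. The function $\Phi=s\vp+j\log\sigma$ satisfies $\p_0\Phi=(\sigma+j\tau)\p_0\psi\le-\frac12c_0x_0\sigma$. So for $0\le t\le x_0$,
\[
\Phi(x_0)-\Phi(t)\le-\tfrac14c_0\,\sigma(x_0)\,x_0(x_0-t)\le-\tfrac14c_0\,\sigma_{\min}(x_0-t)^2 .
\]
Young's inequality gives the bound with $\sigma_{\min}^{1/2}$. The kernel $x_0\sigma(x_0)e^{\Phi(x_0)-\Phi(t)}$, $t<x_0$, has bounded integral in $t$ by the same display. It has bounded integral in $x_0$ because $x_0\sigma\le-C\p_0\Phi$. Schur's test gives the bound with $|x_0|\sigma$. The last assertion follows from $\vp(0,x')-\vp(x)\ge\vp(0,x')(1-e^{-c_0x_0^2/2})\ge c\,\vp(0,x')x_0^2$.
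\end{proof}

A multiplier $m(\tilde\xi,\vs)$ has \emph{order zero} if $|\p_{\tilde\xi}^\alpha m|\le C_\alpha\La^{-|\alpha|}$ for all $\alpha$, uniformly in $\vs\ge1$.

\begin{lemma}\label{A2}
Let $m$ have order zero, and let $c$ be a bounded function with Lipschitz constant at most $K$.
\begin{itemize}
\item[(a)] The operators $[\La m,c]$, $\La[m,c]$ and $[m,c]\La$ have norm at most $K$ on $L^2(\R^n)$.
\item[(b)] $\|[\cA,\La m]w\|_{-1}\le K\|w\|_1$ if $w$ has zero trace.
\item[(c)] $\|[\square,m]V\|_{-1}+\|[\square,\La]\La^{-1}V\|_{-1}\le K\|V\|$, and $\|[\square,m]W\|\le K\|W\|_1$.
\end{itemize}
Here $w$ and $V$ are extended by zero. The same estimates hold for $\cA^\kappa$ and $\square^\kappa$.
\end{lemma}

\begin{proof}
The theorem of Calder\'on and Coifman--Meyer \cite{CM} states that for an operator $\mathsf T$ with symbol in $S^1_{1,0}$, the norm of $[\mathsf T,c]$ on $L^2$ is at most $C\|\nabla c\|_{L^\infty}$, where $C$ depends on finitely many seminorms of the symbol. After a dilation by $\vs$, this gives the first bound in (a). The others follow from $\La[m,c]=[\La m,c]-[\La,c]m$ and $[m,c]\La=[\La m,c]-m[\La,c]$.

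By (a), $[\cD_j,\La m]$ has norm at most $K\vs$ on $L^2$. Also $\|\cD_jg\|_{-1}+\vs\|g\|_{-1}\le C\|g\|$. The Leibniz rule for commutators now gives (b).

For (c), write
\[
\square=D_n^2+\sum_{j,k<n}D_jg^{jk}D_k+\vs\sum_jD_jc_j+\vs^2c'+\vs c'',
\]
where $c_j,c'$ are of the same kind as $c$, and $|c''|\le K$. The term $D_n^2$ commutes with $m$ and $\La$. The term $\vs c''$ is estimated without using cancellation, and the remaining terms are estimated by (a). For the last inequality of (c), first replace $D_jc_j$ by $c_jD_j$, which only changes $c''$.
\end{proof}

\begin{lemma}\label{A3}
Let $\mathsf A(z)$ be a quadratic matrix polynomial with invertible leading coefficient, and let $\det\mathsf A(z)\ne0$ for real $z$. Suppose that no nonzero $L^2(0,\infty)$ solution of $\mathsf A(D)v=0$ vanishes at $0$. If $v\in H^1(0,\infty)$ and $\mathsf A(D)v=f$ on $(0,\infty)$, then
\[
\|v\|_{H^1(0,\infty)}\le C\big(\|f\|_{H^{-1}(\R)}+|v(0)|\big).
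\]
\end{lemma}

\begin{proof}
The Fourier transform gives a solution $v_0$ of $\mathsf A(D)v_0=f$ on $\R$ with $\|v_0\|_{H^1}\le C\|f\|_{H^{-1}}$. The difference $v-v_0$ lies in the finite-dimensional space of decaying solutions on $(0,\infty)$. Evaluation at $0$ is injective on this space, so $\|v-v_0\|_{H^1(0,\infty)}\le C|v(0)-v_0(0)|$.
\end{proof}

\end{document}
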